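\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\Min}{\mathfrak{m}}

\title{Anticoncentration for generic subgraph statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large a fraction of the $k$-vertex subsets of a large graph can span exactly $\ell$ edges? Write $\ind(k,\ell)$ for this fraction and let $\ell^*=\min\{\ell,\binom k2-\ell\}$. Kwan, Sudakov and Tran bounded $\ind(k,\ell)$ by $\sqrt{k/\ell^*}$ up to a logarithmic factor, which Kwan and Sauermann later removed. The resulting bound is attained for certain special $\ell$.

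We prove that, uniformly in $k$, at most $\rho^{-2-o(1)}$ values of $\ell$ satisfy $\ind(k,\ell)\ge\rho$. The exponent $2$ is optimal. It follows that $\ind(k,\ell)=(\ell^*)^{-1/2+o(1)}$ for almost all $\ell$ at every scale, so that a random graph is typically almost extremal. This proves the graph case of a conjecture of Jain, Kwan, Mubayi and Tran, with the best possible exponent. The proof combines approximation by blow-ups with a version of the circle method.
\end{abstract}

\section{Introduction}

Let $A$ be a uniformly random set of $k$ vertices of a graph $G$, and let $X_{G,k}=e(G[A])$. Following Alon, Hefetz, Krivelevich and Tyomkyn \cite{AHKT}, let $I(n,k,\ell)$ be the largest value of $\Pr(X_{G,k}=\ell)$ among $n$-vertex graphs. This quantity is nonincreasing in $n$, and its limit is denoted by $\ind(k,\ell)$. Taking complements shows that it depends only on $k$ and $\ell^*=\min\{\ell,\binom k2-\ell\}$.

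The edge-statistics conjecture of \cite{AHKT}, that $\ind(k,\ell)\le1/e+o_k(1)$ whenever $\ell^*>0$, was proved in \cite{KST,FS,MMNT}. For larger $\ell^*$, the main theorem of Kwan, Sudakov and Tran \cite{KST} is the bound $\log^{O(1)}(\ell^*/k)\sqrt{k/\ell^*}$. Kwan and Sauermann \cite{KS} sharpened this to
\begin{equation}\label{eq:KS}
\ind(k,\ell)=O\big(\sqrt{k/\ell^*}\big),
\end{equation}
and the hypergraph analogue of \eqref{eq:KS} is now known as well \cite{JKMT,Gre}. In the sparse range, Grebennikov and Kwan \cite{GK}, refining results of Fox and Sauermann \cite{FS}, showed that
\[
\ind(k,ak+b)=O\big(b^{-1/4}+((k-b)/(a+1))^{-1/2}\big)\qquad\text{for }0\le a\le\sqrt k\text{ and }0<b<k.
\]
Together with \eqref{eq:KS}, this shows that $O(\rho^{-6})$ values of $\ell$ satisfy $\ind(k,\ell)\ge\rho$, provided that $\rho$ is much larger than $k^{-1/4}$.

None of these bounds goes below the order $k^{-1/2}$, and complete bipartite graphs show that \eqref{eq:KS} is tight when $\ell=s(k-s)$. However, such $\ell$ are rare. The following is the graph case of a conjecture of Jain, Kwan, Mubayi and Tran \cite[Section 1.1]{JKMT}.

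\begin{conjecture}\label{conj:generic}
There is $c>0$ such that $\ind(k,\ell)\le k^{-1/2-c}$ for a $1-o_k(1)$ fraction of the integers $0\le\ell\le\binom k2$.
\end{conjecture}

Our main result bounds the number of $\ell$ at which $\ind(k,\ell)$ exceeds any given threshold.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is $C_\eps$ such that, for all $k$ and all $0<\rho\le1$,
\[
\big|\{\ell:\ind(k,\ell)\ge\rho\}\big|\le\big|\{\ell:I(2k,k,\ell)\ge\rho\}\big|\le C_\eps\,\rho^{-2-\eps}.
\]
\end{thm}

In a random graph with edge probability $\ell/\binom k2$, a given $k$-set spans exactly $\ell$ edges with probability $\Omega(1/\sqrt{\ell^*})$. Hence $\ind(k,\ell)=\Omega(1/\sqrt{\ell^*})$ whenever $\ell^*>0$, and the exponent $2$ cannot be lowered. Taking $\rho=L^{-1/2+\eps}$ in Theorem~\ref{thm:main} (applied with a smaller value of $\eps$), we see that this construction is almost always close to optimal.

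\begin{cor}\label{cor:generic}
Fix $0<\eps<1/2$. For all $k$ and $L$, all but $O_\eps(L^{1-\eps})$ of the integers $\ell$ with $1\le\ell^*\le L$ satisfy
\[
\Omega\big((\ell^*)^{-1/2}\big)\le\ind(k,\ell)\le(\ell^*)^{-1/2+\eps}.
\]
In particular, $\ind(k,\ell)=k^{-1+o(1)}$ for a $1-o_k(1)$ fraction of all $\ell$.
\end{cor}

So for almost all $\ell$ the bound \eqref{eq:KS} improves by a factor of $k^{1/2-o(1)}$. Conjecture~\ref{conj:generic} holds for every $c<1/2$, and for no larger $c$ than $1/2$.

The factor $\rho^{-\eps}$ cannot be replaced by a power of $\log(1/\rho)$. Indeed, fix $p$ and take positive integers $s_1,\dots,s_p$ with $s_{j+1}^2<s_j$. For large $k$, disjoint cliques of sizes about $s_jn/k$, together with isolated vertices, show that $\ind(k,\sum_j\binom{s_j}2)=\Omega_p((s_1\cdots s_p)^{-1/2})$. Different sequences give different sums, and $\Omega_p(x\log^{p-1}x)$ sequences have product at most $x$.

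We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, using the results of Sections~\ref{sec:boxes} and~\ref{sec:blowup}.

\subsection{Discussion and main ideas of the proof}

The proof of \eqref{eq:KS} treats one value of $\ell$ at a time, using a quadratic Littlewood--Offord inequality. Our task is to count the values of $\ell$ for which \emph{some} graph is concentrated, and the graph may change with $\ell$.

We first show that, after conditioning on a few vertices, $G$ differs in about $E$ edges from a blow-up with boundedly many parts, where $E$ is such that $X_{G,k}$ is smooth at scale $\sqrt E$. The errors multiply the number of possible $\ell$ by $E$ and the probability by $E^{-1/2}$, which is consistent with the exponent $2$. The Fourier estimates in this step use decoupling \cite{CTV,Ber} and an argument of Hal\'asz \cite{Hal}. The dichotomy between Fourier decay and block structure is in the spirit of the work of Kwan, Sah, Sauermann and Sawhney \cite{KSSS}. Pairing up vertices is an idea used in \cite{AHKT,KST}.

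The number of edges in the blow-up is a quadratic polynomial in the numbers $z_i$ of vertices chosen from the parts. If $z_i$ has size about $n_i$, then it fluctuates by about $\sqrt{n_i}$. We must therefore count the values that a quadratic polynomial takes frequently in at least one short box, when the $n_i$ may be of very different sizes. For this we use the circle method (see \cite{Vau}). On the minor arcs we can afford to sum an $L^2$ bound over all boxes. On the major arcs we cannot, but there we get a pointwise bound in terms of the same problem at a coarser scale, at which some variables have become part of the error. We then apply induction.

These arguments lose a factor of $k^\eps$. We replace it by $\rho^{-\eps}$ using a vertex cover argument similar to one in \cite{GK}.

\subsection{Notation}

We write $\ee(x)=\exp(2\pi ix)$, and $\|x\|$ for the distance from $x$ to the nearest integer. Fractions $a/q$ are in lowest terms, with $q\ge1$.

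Until Section~\ref{subsec:uniform}, we fix a small $\delta>0$, then a much smaller $\eta>0$, and let $k$ be large. We put $m=k^\delta$. The number $t$ of variables will be bounded in terms of $\delta$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\delta$ and $\eta$. We write $a\lesssim b$ if $a\le k^{C\eta}b$ for some $C$ depending \emph{only on $\delta$}, and $a\approx b$ if $a\lesssim b\lesssim a$. Thus constants, powers of $\log k$, and the number of divisors of a nonzero integer of size $k^{O(1)}$ are all $\lesssim1$. A quantity is \emph{negligible} if it is $O(k^{-10})$.

\section{Tools}

Fix a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[-1,1]$, such that $\psi(y)=\int\hat\psi(\theta)\ee(\theta y)\,d\theta$ with $\hat\psi$ supported in $[-1,1]$. Fix also a smooth $\chi:\RR\to[0,1]$ which is $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Repeated integration by parts gives the following.

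\begin{fact}\label{fact:kernel}
Let $R\le T$, and let $M$ be smooth with $|M^{(r)}|=O_r(T^r)$ for all $r\ge0$. Then the kernel $R\int\hat\psi(R\theta)M(\theta)\ee(\theta y)\,d\theta$ is negligible for $|y|\ge k^\eta T$.
\end{fact}

Next is a standard form of Weyl's inequality.

\begin{lem}\label{lem:weyl}
Let $f$ be an integer quadratic polynomial in $d\le2$ variables, whose Hessian is nonsingular and has entries $O(1)$. If $q\le W\le k$ and $|\theta-a/q|\lesssim q^{-2}$, then the mean of $\ee(\theta f)$ over a lattice cube of side $W$ has absolute value $\lesssim q^{-d/2}$.
\end{lem}

\begin{proof}
Differencing and summing geometric series, the squared absolute value is at most
\[
\Big(\frac1W\sum_{|x|=O(W)}\min\Big\{1,\frac1{W\|\theta x\|}\Big\}\Big)^d.
\]
Any $q$ consecutive values of $x$ contribute $\lesssim1$ to the sum.
\end{proof}

The following known results are needed only in Section~\ref{subsec:uniform}. Part (i) is due to Erd\H os \cite{Erd} in degree one, and to Meka, Nguyen and Vu \cite{MNV} in degree two. Part (ii) follows from (i) and \cite[Lemma 4.1]{JKMT}, and is implicit in \cite{KST}.

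\begin{thm}\label{thm:LO}
As $s\to\infty$, the following random variables have all point probabilities at most $s^{-1/2+o(1)}$.
\begin{enumerate}
\item[(i)] A multilinear polynomial of degree $d\le2$ in independent uniform signs, which has $s$ nonzero terms of degree $d\ge1$ on disjoint sets of variables.
\item[(ii)] $X_{G,k}$, where $G$ has $2k$ vertices, at least $sk$ edges and at least $sk$ non-edges.
\end{enumerate}
\end{thm}

\section{Quadratic polynomials in short boxes}\label{sec:boxes}

Let $P$ be a quadratic form in $z_0,\dots,z_t$, with integer coefficients of size $O(1)$ and no $z_0^2$ term. The variable $z_0$ is always set equal to a fixed integer $\kappa\in[k/2,k]$. Each $z_i$ has a \emph{scale} $n_i$. The scales are powers of two, with $4k\le n_0<8k$ and $n_0>n_1\ge\dots\ge n_t\ge1$. The \emph{leading variable} of a nonzero linear form in $z_0,\dots,z_t$ is the first variable occurring in it, and the scale of the form is the scale of that variable. We assume that
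\begin{equation}\label{eq:echelon}
\text{the forms }\partial_i=\partial P/\partial z_i\ \ (1\le i\le t)\text{ are nonzero and have distinct leading variables }z_{\sigma(i)}.
\end{equation}
We call $\gamma_i=n_{\sigma(i)}$ the \emph{slope} of $z_i$, and $r_i=\gamma_in_i$ its \emph{range}. If $z_j$ occurs in $\partial_i$, then $n_j\le\gamma_i$.

Let $w_i$ be the largest power of two not exceeding $\max\{1,k^{-2\eta}\sqrt{n_i}\}$, so that $w_i^2\le n_i\lesssim w_i^2$. Tile $\mathbb Z^t$ by a grid of \emph{boxes} with side lengths $w_1,\dots,w_t$. A box $B$ is \emph{good} if every nonzero integer linear form with coefficients of absolute value at most $b$ has constant sign on $B$, and has absolute value between $k^{-2\eta}$ and $k^\eta$ times its scale. The same then holds on the convex hull of $B$. Here $b=O(1)$ is chosen, in terms of $t$ and the coefficients of $P$, to cover the finitely many forms used in this section.

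An \emph{$i$-line} is a subset of $B$ obtained by varying only $z_i$. Along an $i$-line of a good box, $P$ is monotone with steps $\approx\gamma_i$, so it varies by $\lesssim\gamma_iw_i\le\sqrt{\gamma_ir_i}$.

A pair $(\Gamma,R)$ with $1\le\Gamma\le R$ is \emph{admissible} if $r_i\le R$ whenever $\gamma_i\le\Gamma$. We call $R$ a \emph{gap} if $(R,R)$ is admissible. For $x\in\RR$ and a weight $\omega\ge0$ on $B$, define
\[
\Phi_B^\omega(\Gamma,R;x)=R^{-1/2}\,\E_{z\in B}\Big[\omega(z)\,\one\big(|P(z)-x|\lesssim\sqrt{\Gamma R}\big)\Big],
\]
omitting $\omega$ when $\omega=1$. The exponent hidden in this $\lesssim$ is arbitrary but fixed. In an inequality between two such quantities, it may be larger on the right-hand side.

\begin{prop}\label{prop:boxes}
Let $R$ be a gap and let $\rho>0$. The set of $x$ such that $\Phi_B(R,R;x)\ge\rho$ for some good box $B$ can be covered by $\lesssim\rho^{-2}/R$ intervals of length $R$.
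\end{prop}

\subsection{Passing to a gap}

The next lemma takes us from an admissible pair to a gap. In most applications $g=1$ and $\omega=1$, and then its extra hypotheses hold automatically.

\begin{lem}\label{lem:gap}
Let $(\Gamma,R)$ be admissible, let $1\le g\le\Gamma$, and suppose that $gn_i\le R$ whenever $\gamma_i\le\Gamma$. Then there are a gap $R^*\ge R$, and a set $\mathcal I$ containing all but at most one of the indices $i\ge1$ with $n_i\le\Gamma$, such that the following holds for every good box $B$.

Suppose that for each $j$ with $n_j>g$, either $\omega$ does not depend on $z_j$, or its sum over any $s$ consecutive points of a $j$-line is $\lesssim s+\sqrt g$. Let $\bar\omega$ be the largest conditional mean of $\omega$ given the coordinates outside $\mathcal I$. Then for all $x$,
\[
\Phi^\omega_B(\Gamma,R;x)\lesssim(1+\bar\omega)\,\Phi_B(R^*,R^*;x).
\]
\end{lem}

\begin{proof}
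Let $\Gamma'=\max\{\Gamma,R/g\}$ and $R'=\max\{R,\,r_j:\gamma_j\le\Gamma'\}$. We claim that $\Phi_B^\omega(\Gamma,R;x)\lesssim\Phi^{\omega'}_B(\Gamma',R';x)$, where $\omega'$ is $\omega$ or $1$. This is clear if $R'=R$. Otherwise $R'=r_j$ for some $j$ with $\Gamma<\gamma_j\le R/g$, and so $n_j>g$. On a $j$-line, the event $|P-x|\lesssim\sqrt{\Gamma R}$ holds on a segment of
\[
\lesssim1+\sqrt{\Gamma R}/\gamma_j\lesssim\sqrt{R/\gamma_j}\approx w_j\sqrt{R/R'}
\]
points. If this segment is nonempty, then $|P-x|\lesssim\sqrt{\Gamma'R'}$ on the whole line. This proves the claim with $\omega'=\omega$ if $\omega$ does not depend on $z_j$. In the other case it holds with $\omega'=1$, because $\sqrt g\le\sqrt{R/\gamma_j}$.

Repeat this step. As $R$ can increase at most $t$ times, we reach an admissible pair $(\Gamma^\circ,R^\circ)$ with $\Gamma^\circ\ge R^\circ/g$. Let $\mathcal I=\{i:\gamma_i\le\Gamma^\circ\}$. Every $i\in\mathcal I$ has $n_i\le R^\circ/g\le\Gamma^\circ$. (This is the hypothesis if $\gamma_i\le\Gamma$, and otherwise it holds because $\gamma_i>g$.) So the set $D=\{i\ge1:n_i>\Gamma^\circ\}$ is disjoint from $\mathcal I$. Since $\sigma$ maps the complement of $\mathcal I$ injectively into $D\cup\{0\}$, at most one index lies in neither $\mathcal I$ nor $D$.

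Varying the coordinates in $\mathcal I$ changes $P$ by $\lesssim\sqrt{\Gamma^\circ R^\circ}$, so we can now average out the weight at a cost of $1+\bar\omega$. Finally, repeating the process with $g=1$ ends at a gap.
\end{proof}

\subsection{The circle method}

Fix a gap $R$, and suppose that $J=\{i:\gamma_i>R\}$ is nonempty. Let $\gamma_*=\min_{i\in J}\gamma_i$. Obtain $P_J$ from $P$ by setting $z_i=0$ for all $i\notin J\cup\{0\}$. Then $|P-P_J|\lesssim R$ on good boxes. Every $i\ge1$ outside $J$ has $n_i\le R$, so $\sigma(J)\subseteq J\cup\{0\}$. Thus for $i\in J$ the derivatives of $P_J$ have the same leading variables as those of $P$, and we denote them by $\partial_i$ too. Let $\varphi_B(\theta)=\E_{z\in B}\,\ee(\theta P_J(z))$. This depends only on the projection $B_J$ of $B$ to the coordinates in $J$.

A \emph{level} is one of the slopes $\gamma_i$ with $i\in J$. For a level $\gamma$, put $J_\gamma=\{i\in J:\gamma_i\le\gamma\}$ and
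\[
S_\gamma=\max\{\gamma^2,\,r_i:i\in J_\gamma\},\qquad
W_\gamma=\max\{\min(w_i,w_j):i,j\in J_\gamma,\ i\ne j,\ \gamma_i=\gamma\},
\]
with $W_\gamma=0$ if there is no such pair. Then $(\gamma,S_\gamma)$ is admissible and $\gamma W_\gamma^2\le S_\gamma$. For $\Lambda\ge1$, define the major arcs
\[
\Maj_\gamma(\Lambda)=\bigcup_{q\le W_\gamma,\ a\ne0}\Big\{\theta:\Big|\theta-\frac aq\Big|\le\frac{\Lambda}{q\gamma}\Big\}.
\]
Let $\Min$ be the set of $\theta$ with $\Lambda/\gamma_*<|\theta|\le1/R$ that lie in no $\Maj_\gamma(\Lambda)$.

\begin{lem}\label{lem:minor}
For a suitable $\Lambda\lesssim1$ we have $\sum_{B_J}\int_\Min|\varphi_B|^2\lesssim1/R$, where the sum is over the distinct projections of good boxes.
\end{lem}

\begin{lem}\label{lem:major}
For each level $\gamma$, one of the following holds.
\begin{enumerate}
\item[(a)] There is a gap $R^*\ge\gamma$ with $\Phi_B(R,R;x)\lesssim\Phi_B(R^*,R^*;x)$ for all $x$ and all good $B$.
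\item[(b)] On any good box, and given any values of the coordinates outside $J_\gamma$, the conditional characteristic function $\varphi$ of $P_J$ satisfies
\[
R\int_{\Maj_\gamma(3\Lambda)\cap[-1/R,1/R]}|\varphi|\lesssim\sqrt{R/S_\gamma}.
\]
\end{enumerate}
\end{lem}

We first deduce the proposition from these two lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:boxes}]
We may assume that $R\le\rho^{-2}$, as otherwise the set is empty. We may also assume that $\rho\ge1/k$, since $|P|\lesssim k^2$ on good boxes. We use induction on $|J|$. If $J=\emptyset$, then $|P|\lesssim R$ and we are done. Otherwise, Lemma~\ref{lem:gap} and the induction hypothesis give the following.
\begin{quote}
$(*)$ If $(\Gamma,R')$ is admissible and $R'\ge\gamma_*$, then the $x$ with $\Phi_B(\Gamma,R';x)\gtrsim\rho$ for some good $B$ are covered by $\lesssim\rho^{-2}/R$ intervals of length $R$.
\end{quote}
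In particular, we may assume that Lemma~\ref{lem:major}(b) holds at every level.

Suppose that $\Phi_B(R,R;x)\ge\rho$. After moving $x$ by $\lesssim R$, which is harmless, we have
\begin{equation}\label{eq:fourier}
\rho\sqrt R\lesssim\Pr_{z\in B}(|P_J-x|\le R)\le R\int\hat\psi(R\theta)\varphi_B(\theta)\ee(-\theta x)\,d\theta.
\end{equation}
Let $M_0(\theta)=\chi(\gamma_*\theta/\Lambda)$. For each level $\gamma$, choose a smooth $M_\gamma:\RR\to[0,1]$ which is $1$ on $\Maj_\gamma(\Lambda)$ and vanishes outside $\Maj_\gamma(3\Lambda)$, with $r$th derivative $O_r((\gamma W_\gamma)^r)$. (Convolve the indicator of $\Maj_\gamma(2\Lambda)$ with a bump function.) Split the integral in \eqref{eq:fourier} using
\[
1=M_0+\sum_\gamma M_\gamma\prod_{\gamma'<\gamma}(1-M_{\gamma'})+\prod_{\gamma'}(1-M_{\gamma'}),
\]
where $\gamma'$ runs over $0$ and the levels. One of the resulting pieces has absolute value $\gtrsim\rho\sqrt R$.

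The kernel of the first piece is $\lesssim R/\gamma_*$. By Fact~\ref{fact:kernel}, this piece is, up to a negligible error,
\[
\lesssim(R/\gamma_*)\Pr(|P-x|\lesssim\gamma_*)\le\sqrt R\,\Phi_B(\gamma_*/2,\gamma_*;x).
\]
The pair $(\gamma_*/2,\gamma_*)$ is admissible, so $(*)$ applies.

For the piece at level $\gamma$, Fact~\ref{fact:kernel} applies with $T=\sqrt{\gamma S_\gamma}$. Condition on the coordinates outside $J_\gamma$. The remaining coordinates change $P$ and $P_J$ by $\lesssim T$. So the conditional contribution is negligible unless $|P-x|\lesssim T$ throughout, and in that case Lemma~\ref{lem:major}(b) bounds it. Hence, up to a negligible error, this piece is $\lesssim\sqrt R\,\Phi_B(\gamma,S_\gamma;x)$, and again $(*)$ applies.

Call the last piece $f_B(x)$. It depends only on $B_J$ and $x$, and its Fourier transform is supported in $[-1/R,1/R]$. So for any $R$-separated points $x_j$, the Plancherel--P\'olya inequality and Lemma~\ref{lem:minor} give
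\[
\sum_j\max_B|f_B(x_j)|^2\lesssim\sum_{B_J}\frac1R\int|f_B|^2\lesssim R\sum_{B_J}\int_\Min|\varphi_B|^2\lesssim1.
\]
Therefore $\lesssim\rho^{-2}/R$ of these points have $\max_B|f_B(x_j)|\gtrsim\rho\sqrt R$, which completes the proof.
\end{proof}

\subsection{The minor arcs}

\begin{proof}[Proof of Lemma~\ref{lem:minor}]
For $z,z'\in B_J$, put $u=z+z'$ and $x_i=2\partial_i(u/2)\in\mathbb Z$. Then $P_J(z)-P_J(z')=\sum_i(z_i-u_i/2)x_i$. For fixed $u$, the point $z$ ranges over a product of intervals, so the sum over $z$ is a product of geometric series. The sets $B_J+B_J$ are disjoint, and $\min\{w,1/\|y\|\}\lesssim\sum_vv\,\one(\|y\|\le1/v)$, summed over powers of two $v\le w$. So it suffices to fix $1\le v_i\le w_i$ for $i\in J$, and to show that $\int_\Min F\lesssim1/R$, where
\[
F(\theta)=\Big(\prod_{i\in J}n_i\Big)^{-1}\sum_u\prod_{i\in J}v_i\,\one(\|\theta x_i\|\le1/v_i).
\]
Here $u/2$ ranges over the convex hulls of projections of good boxes, so $|x_i|\approx\gamma_i$.

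\medskip\noindent\emph{Step 1: one variable.}
Let $J'=\{i\in J:\sigma(i)\ne0\}$. For $i\in J'$, put
\[
\nu_i(\theta)=\frac{v_i}{\gamma_i}\,\big|\{x:|x|\approx\gamma_i,\ \|\theta x\|\lesssim1/v_i\}\big|.
\]
Each such $x$ gives a fraction $a/q$ with $q\mid x$ and $|\theta-a/q|\lesssim1/(\gamma_iv_i)$, and each fraction arises from $\lesssim\gamma_i/q$ values of $x$. Among these fractions, $\lesssim1+Q^2/(\gamma_iv_i)$ have $Q/2<q\le Q$, and they contribute $\lesssim v_i/Q+1$ to $\nu_i(\theta)$, because $Q\lesssim\gamma_i$.

Say that $i\in J'$ is \emph{resonant} at $\theta$ if there is a fraction $a_i/q_i$ with
\[
q_i\le\min\{v_i,\Lambda\gamma_i\},\qquad|\theta-a_i/q_i|\le\Lambda/(\gamma_iv_i).
\]
In that case choose one with $q_i$ minimal, and otherwise put $q_i=v_i$. If $\Lambda\lesssim1$ is large enough, we obtain
\begin{equation}\label{eq:nu}
\nu_i(\theta')\lesssim v_i/q_i\qquad\text{whenever }|\theta'-\theta|\lesssim1/(kv_i).
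\end{equation}
(The implicit factors in the definition of $\nu_i$ and in the condition on $\theta'$ come from Step 2, and do not depend on $\Lambda$.)

\medskip\noindent\emph{Step 2: all variables.}
Let $\Theta\subseteq\Min$ be a set on which the resonant indices and their fractions are constant. We claim that
\begin{equation}\label{eq:Theta}
\int_\Theta F\lesssim|\Theta^+|\prod_{i\in J'}\frac{v_i}{q_i},
\end{equation}
where $\Theta^+$ is a neighbourhood of $\Theta$ of radius $\lesssim1/k$. If $J'=J$, then $u\mapsto(x_i)$ is injective and $\prod n_i=\prod\gamma_i$. So $F\lesssim\prod\nu_i$, and \eqref{eq:nu} suffices.

Otherwise $J\setminus J'$ is a single index $s$. For this step only, relabel $J'$ as $1,\dots,p$ with $v_1\ge\dots\ge v_p$. Exactly one coordinate $u_*$ in $J$ is not a leading variable, and $u\mapsto(x_1,\dots,x_p,u_*)$ is injective. So we may fix $u_*$ and sum independently over each $|x_i|\approx\gamma_i$, with weight $1/\gamma_i$. Some nonzero integer multiple of $x_s$ can be written as
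\[
K_0=c_1x_1+\dots+c_px_p+cu_*+c'\kappa,
\]
with integer coefficients $O(1)$ and $c'\ne0$. Let $K_r=K_0-c_1x_1-\dots-c_rx_r$. Since the boxes are good, we may restrict to the terms in which $|K_r|\approx k$ for all $r$.

We use the following observation. If $|K|\approx k$ and $1\le v'\le v$, then for any measurable set $Y$,
\begin{equation}\label{eq:shrink}
v\,\big|\{\theta\in Y:\|\theta K\|\lesssim1/v\}\big|\lesssim v'\,\big|\{\theta\in Y':\|\theta K\|\le1/v'\}\big|,
\end{equation}
where $Y'$ is a neighbourhood of $Y$ of radius $\lesssim1/(kv')$. Indeed, each multiple of $1/K$ within distance $\lesssim1/(kv)$ of $Y$ contributes $\lesssim1/k$ to the left side and $\gtrsim1/k$ to the right side.

For $0\le r\le p$, let $v^{(r)}=\min\{v_s,v_1,\dots,v_r\}$. Let $\Theta_0=\Theta$, and for $r\ge1$ let $\Theta_r$ be a neighbourhood of $\Theta$ of suitable radius $\lesssim1/(kv_r)$. Let $T_r$ be the weighted sum, over $x_{r+1},\dots,x_p$ with $|K_r|,\dots,|K_p|\approx k$, of
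\[
v^{(r)}v_{r+1}\cdots v_p\,\big|\{\theta\in\Theta_r:\|\theta K_r\|\lesssim1/v^{(r)},\ \|\theta x_i\|\lesssim1/v_i\text{ for all }i>r\}\big|.
\]
We need to bound $T_0$. If $v_{r+1}<v^{(r)}$, apply \eqref{eq:shrink} to $T_r$ with $v'=v_{r+1}$. The conditions on the $x_i$ survive, because $|x_i|\lesssim k$ and $v_i\le v_{r+1}$. In either case the conditions on $K_r$ and $x_{r+1}$ now imply $\|\theta K_{r+1}\|\lesssim1/v^{(r+1)}$, which does not involve $x_{r+1}$. Summing over $x_{r+1}$ using \eqref{eq:nu}, we get $T_r\lesssim(v_{r+1}/q_{r+1})T_{r+1}$. Finally, \eqref{eq:shrink} with $v'=1$ gives $T_p\lesssim|\Theta^+|$. This proves \eqref{eq:Theta}.

\medskip\noindent\emph{Step 3: counting fractions.}
The set $\Theta$ with no resonant index contributes $\lesssim1/R+1/k\lesssim1/R$. Otherwise, put $F_i=\gamma_iv_i$, label the resonant indices $1,\dots,p$ so that $F_1\ge\dots\ge F_p$, and fix powers of two $Q_i$ with $Q_i/2<q_i\le Q_i$.

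For $\theta\in\Min$, the fractions $a_i/q_i$ are nonzero. They are also distinct, for if $i$ and $j$ had the same fraction and $\gamma_i\ge\gamma_j$, then $\theta$ would lie in $\Maj_{\gamma_i}(\Lambda)$. Hence $1/(q_iq_{i+1})\lesssim1/F_{i+1}$. As $q_{i+1}\lesssim\gamma_{i+1}$, this gives $q_i\gtrsim v_{i+1}\ge q_{i+1}$, and so $Q_i^2\gtrsim F_{i+1}$.

There are $\lesssim Q_p^2/R$ choices for $a_p/q_p$. Given $a_{i+1}/q_{i+1}$, there are $\lesssim1+Q_i^2/F_{i+1}\lesssim Q_i^2/F_{i+1}$ choices for $a_i/q_i$. Also $|\Theta^+|\lesssim1/F_1+1/k$. By \eqref{eq:Theta}, the total contribution is
\[
\lesssim\frac1R\Big(\frac{Q_1v_1}{F_1}+\frac{Q_1v_1}k\Big)\prod_{i=2}^p\frac{Q_iv_i}{F_i}\lesssim\frac1R,
\]
since $Q_i\lesssim\gamma_i$ and $Q_1v_1\lesssim w_1^2\lesssim k$.
\end{proof}

\subsection{The major arcs}

\begin{proof}[Proof of Lemma~\ref{lem:major}]
Write $W=W_\gamma$ and $S=S_\gamma$. We may assume that $W\ge1$. For a power of two $Q\le W$, let $\Maj(Q)$ be the part of the domain in (b) that comes from denominators $Q/2<q\le Q$. The corresponding numerators satisfy $0<|a|\lesssim Q/R$. It suffices to treat each $Q$ separately.

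We begin with an estimate for linear phases. If $K$ is an integer with $R\lesssim|K|\lesssim\gamma$, and $Q\le w\le k$, then
\begin{equation}\label{eq:linear}
R\int_{\Maj(Q)}\min\Big\{1,\frac1{w\|\theta K\|}\Big\}d\theta\lesssim\min\Big\{\frac1\gamma,\ \frac Q{|K|w},\ \frac1w\Big\}.
\end{equation}
The third bound follows by periodicity, even on all of $[-1/R,1/R]$. For the other two, let $r$ be the residue of $aK$ modulo $q$ with least absolute value. On the arc around $a/q$, the number $\theta K$ is within $\lesssim1/q$ of $r/q$ modulo $1$. Considering separately the cases $|r|\lesssim1$ and $|r|$ larger, the integral over this arc is
\[
\lesssim\frac1{1+|r|}\min\Big\{\frac1{Q\gamma},\frac1{|K|w}\Big\}.
\]
It remains to check that $\sum_{a,q}(1+|r|)^{-1}\lesssim Q/R$. Given $a$ and $r\ne aK$, there are $\lesssim1$ choices for $q$, since $q\mid aK-r$. The terms with $r=aK$ contribute at most $\sum_{a,q}1/|aK|\lesssim Q/R$. This proves \eqref{eq:linear}.

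\medskip\noindent\emph{Case 1: $S=\gamma^2$.}
Then $W^2\le\gamma$. Take a pair $i,j$ attaining $W$, fix all other coordinates, and divide the remaining rectangle into $W\times W$ squares. If the Hessian in $z_i,z_j$ is nonsingular, then Lemma~\ref{lem:weyl} gives the bound $1/Q$ on $\Maj(Q)$, a set of measure $\lesssim Q/(R\gamma)$. Otherwise, the Hessian has an integer null vector $(c,c')$ of size $O(1)$. In this direction $P_J$ is linear, with a slope $K=c\partial_i+c'\partial_j$ that is constant on the square. By \eqref{eq:echelon} we have $R\lesssim|K|\lesssim\gamma$. Summing along $O(W)$ parallel segments, we can apply \eqref{eq:linear} with $w=W$. In both situations the left side of (b) is $\lesssim1/\gamma\le\sqrt{R/S}$.

\medskip\noindent\emph{Case 2: $S=r_l>\gamma^2$ for some $l\in J_\gamma$.}
Then $n_l>\gamma\ge\gamma_l$, so $P$ is linear in $z_l$. Also $n_l\ge n_i$ for every $i$ with $\gamma_i=\gamma$, so $w_l\ge W$. Summing over $z_l$ first, \eqref{eq:linear} shows that $\Maj(Q)$ contributes
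\begin{equation}\label{eq:case2}
\lesssim\min\{Q/\gamma_l,1\}/w_l.
\end{equation}
This proves (b) if $W\le\sqrt{\gamma_lR}$, so assume that $W>\sqrt{\gamma_lR}$. Let $h$ have the largest scale in $J_\gamma\setminus\{l\}$. Then $w_h\ge W$. In particular $n_h>\gamma_l$, so $P$ has no $z_lz_h$ term.

If $P$ has a $z_h^2$ term, then $W^2\le n_h\le\gamma$. Applying Lemma~\ref{lem:weyl} to $z_h$ improves \eqref{eq:case2} by a factor of $Q^{-1/2}$. The result is $\lesssim1/(\sqrt{\gamma_l}\,w_l)\approx S^{-1/2}$, proving (b).

Otherwise we prove (a), working with $P$ itself. On a plane where only $z_l$ and $z_h$ vary, $P$ equals $Kz_l+K'z_h$ plus a constant, where $K=\partial_l$ and $K'=\partial_h$. Let $d=\gcd(K,K')$. If $|P-x|\lesssim R$, then $K'z_h$ lies in one of $\lesssim1+R/d$ residue classes modulo $K$. Each class arises from at most $1+w_hd/|K|$ values of $z_h$, and each $z_h$ allows $\lesssim1$ values of $z_l$. So the fraction of the plane on which $|P-x|\lesssim R$ is
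\[
\lesssim\frac1{w_l}\Big(\frac R{w_h}+\frac R{\gamma_l}+\frac d{\gamma_l}\Big)\lesssim\omega\sqrt{R/S},\qquad\text{where }\omega=1+\frac d{\sqrt g},\quad g=\min\{\gamma_l,\gamma_h\}.
\]
As $P$ varies by $\lesssim\sqrt{\gamma S}$ on the plane, we obtain $\Phi_B(R,R;x)\lesssim\Phi^\omega_B(\gamma,S;x)$.

We finish by applying Lemma~\ref{lem:gap}. If $\gamma_i\le\gamma$, then $gn_i\le g\max\{n_l,n_h\}\le S$. Suppose that $z_j$ occurs in $K$ or $K'$. Then some nontrivial integer combination of $K$ and $K'$ does not involve $z_j$. It is a nonzero form by \eqref{eq:echelon}, so on a $j$-line it is a fixed nonzero integer. Thus $d$ takes $\lesssim1$ values on the line. Each value is $\lesssim g$, and occurs at $\lesssim1+s/d$ of any $s$ consecutive points. So the sum of $\omega$ over these points is $\lesssim s+\sqrt g$, as required.

Lastly, $\sigma(l)$ and $\sigma(h)$ are distinct indices with scales in $[g,\gamma]$, and they are nonzero as $\gamma<n_l$. So one of them, say $j$, lies in $\mathcal I$. Since $w_j\gtrsim\sqrt g$, the mean of $\omega$ on each $j$-line is $\lesssim1$. Hence $\bar\omega\lesssim1$, and (a) follows.
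\end{proof}

\section{Approximating a graph by a blow-up}\label{sec:blowup}

In this section we prove the following lemma.

\begin{lem}\label{lem:blowup}
Let $G$ have $2k$ vertices, and suppose that $\Pr(X_{G,k}=\ell)\ge\rho\ge1/k$. Then there are
\begin{itemize}
\item integers $\kappa=k-O(m)\le k$ and $N_0\ge\dots\ge N_r\ge1$, with $\sum N_i=2k-O(m)$ and $r$ bounded in terms of $\delta$;
\item a polynomial $P_0(y)=\sum_{i<j}p_{ij}y_iy_j+\sum_ip_{ii}\binom{y_i}2+\sum_i\lambda_iy_i$, with $p_{ij}\in\{0,1\}$ and integers $\lambda_i=O(m)$;
\item a power of two $E\in[m^2,k^3]$, and a function $Z:\prod_i\{0,\dots,N_i\}\to[-E,E]$ which changes by at most $E/N_i$ when $y_i$ changes by one,
\end{itemize}
with the following property. Choose a random $\kappa$-subset of a disjoint union of sets of sizes $N_0,\dots,N_r$, and let $Y_i$ be the number of elements taken from the $i$th set. Then
\[
\Pr\big(|P_0(Y)+Z(Y)-\ell|\le\sqrt E\big)\ge m^{-7}\rho\sqrt E.
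\]
\end{lem}

\subsection{Clustering the vertices}

A vertex other than $u,v$ \emph{distinguishes} $u$ and $v$ if it is adjacent to exactly one of them. Let $d(u,v)$ be the number of such vertices. Put $h=\lceil100/\delta\rceil$ and $s=2^h$. A \emph{$\Delta$-tuple} is a set of $s$ vertices with $d(u,v)\ge\Delta$ for every pair. Let $\nu(\Delta)$ be the maximum number of disjoint $\Delta$-tuples. We only use $\Delta\in\{m^2,m^3,\dots,m^{\lceil2/\delta\rceil}\}$, and the last of these has $\nu(\Delta)=0$.

By pigeonhole, there is $M$ with $m\le M=O(m)$ such that no $\nu(\Delta)$ lies in $(M,4sM]$. Let $\Delta_0$ be the least $\Delta$ with $\nu(\Delta)\le M$, and let $E_1=\max\{m^4,\,\Delta\nu(\Delta):\Delta<\Delta_0\}$.

For each $\Delta\le\Delta_0$, remove from $G$ a maximum family of disjoint $\Delta$-tuples. In what is left, choose a maximal set of vertices at pairwise distance at least $\Delta$. It has fewer than $s$ elements, which we call \emph{centres}. Let $U$ consist of all the centres and all vertices of the family for $\Delta_0$. Then $|U|\le2sM$.

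For $v\notin U$, let $c(v)$ be a nearest centre, and let $d(v)=d(v,c(v))$. Then $d(v)<\Delta_0$, and at most $s\nu(\Delta)$ vertices have $d(v)\ge\Delta$. Call $v$ \emph{heavy} if $d(v)\ge m^2$. The sum of $d(v)$ over heavy vertices is $O(mE_1)$.

Partition $V(G)\setminus U$ into parts $V_i$, according to $c(v)$ and the set of centres adjacent to $v$. Let $p(i,j)\in\{0,1\}$ record whether the centre of $V_i$ is adjacent to the vertices of $V_j$. For $u\in V_i$, the adjacency of $u$ to $v\in V_j$ differs from $p(i,j)$ for at most $d(u)$ vertices $v$. Put $p_{ij}=p_{ji}=p(i,j)$ when $|V_i|\le|V_j|$, breaking ties arbitrarily. Let $H$ be the graph of pairs outside $U$ on which $G$ differs from this pattern.

\begin{claim}\label{claim:degree}
One can delete $O(mE_1)$ edges from $H$ to leave maximum degree $O(m^2)$.
\end{claim}

\begin{proof}
Consider the edges between $V_i$ and $V_j$, where $|V_i|\le|V_j|$ and $p_{ij}=p(i,j)$. If $p(i,j)=p(j,i)$, then each vertex $u$ lies in at most $d(u)$ of these edges, and we delete the edges at heavy vertices. If $|V_i|\le4m^2$, it suffices to delete the edges at heavy vertices of $V_i$. Otherwise every pair disagrees with $p(i,j)$ or with $p(j,i)$, so
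\[
|V_i||V_j|\le\sum_{v\in V_i\cup V_j}d(v)\le|V_i||V_j|/2+O(mE_1),
\]
and we can delete all these edges.
\end{proof}

\subsection{Fourier decay}

Condition on an outcome $T$ of $A\cap U$ given which $X=X_{G,k}$ still equals $\ell$ with probability at least $\rho$. Put $\kappa=k-|T|$. For $v\notin U$, let $d_v=O(m)$ be the number of neighbours of $v$ in $T$, and let $\lambda_i$ be a most frequent value of $d_v$ on $V_i$. Let $E_2=e(H)$, and let $E_3$ be the number of vertices $v$ for which $d_v$ differs from the value $\lambda_i$ of its part. Set
\[
E_*=\max\{m^4E_1,E_2,E_3/10\},\qquad D=\sqrt{E_*}/m^3.
\]

\begin{claim}\label{claim:decay}
If $1/D\le|\theta|\le m^{-2}$, then $\E\,\ee(\theta X)$ is negligible.
\end{claim}

\begin{proof}
Choose instead each vertex outside $U$ independently with probability $1/2$. Exactly $\kappa$ vertices are then chosen with probability $\Omega(k^{-1/2})$. By Fourier inversion in $|A|$, it suffices to show that in this model $\tau=|\E\,\ee(\theta X+\alpha|A|)|=O(k^{-25})$ for all real $\alpha$.

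\medskip\noindent\emph{Case 1: $E_*=m^4E_1$.}
If $E_1=m^4$, there is no such $\theta$. So $E_1=\Delta\nu(\Delta)$ for some $\Delta$ with $\nu(\Delta)>4sM$. Let $\Delta'=\min\{\Delta,\theta^{-2}\}\ge m^2$ and $n'=\lceil m/(\theta^2\Delta')\rceil$. Since $\theta^2E_1\ge m^2$, we have $n'\le\nu(\Delta)/2$. So there are $n'$ disjoint $\Delta$-tuples avoiding $U$.

Keep each of these tuples with probability $1/2$. Let $L$ be the union of the kept tuples, and let $L'=V(G)\setminus(U\cup L)$. By Hoeffding's inequality, we can fix an outcome with $n''\ge n'/4$ kept tuples, in which each pair within a kept tuple is distinguished by at least $\Delta'/4$ vertices of $L'$. For $j\in L$, let $a_j\in\{0,1\}^{L'}$ be the adjacency vector of $j$. Let $\zeta_j$ be independent differences of two independent uniform bits, and let $\Sigma=\sum_{j\in L}\zeta_ja_j$. Applying Cauchy--Schwarz in the variables of $L'$ gives
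\[
\tau^2\le\E\prod_{i\in L'}|\cos(\pi\theta\Sigma_i)|.
\]
Since $\theta^2|L|=O(1/m)$, we have $|\theta\Sigma_i|\le1/4$ for all $i$, except with probability $e^{-\Omega(m)}$. In that event the product is at most $\exp(-\theta^2|\Sigma|^2)=\E_\xi\,\ee(c\theta\,\xi\cdot\Sigma)$, where $\xi$ is a standard Gaussian vector and $c>0$ is a constant. Averaging over $\zeta$ and applying H\"older's inequality across the tuples, we find a kept tuple $L_0$ with
\begin{equation}\label{eq:holder}
\tau^2\le e^{-\Omega(m)}+\E_\xi\prod_{j\in L_0}|\cos(\pi c\theta\,\xi\cdot a_j)|^{2n''}.
\end{equation}

Classify the vertices of $L'$ by their neighbourhoods in $L_0$. The classes of size at least $2^{-s}\Delta'/4$ distinguish all pairs in $L_0$. So the adjacency matrix between $L_0$ and these classes has $2^h$ distinct zero-one rows, and hence has a nonsingular $h\times h$ submatrix. The corresponding $h$ vectors $a_j$ have a Gram matrix with least eigenvalue $\Omega(\Delta')$. The $h$ variables $c\theta\,\xi\cdot a_j$ can therefore be written as i.i.d.\ Gaussians of variance $\Omega(\theta^2\Delta')$, plus an independent random vector. Modulo $1$, each of these Gaussians has density $O((\theta^2\Delta')^{-1/2})$. Since $\int_0^1\cos^{2n''}(\pi x)\,dx=O(1/\sqrt{n''})$, the expectation in \eqref{eq:holder} is $O((n''\theta^2\Delta')^{-h/2})=O(m^{-h/2})=O(k^{-50})$.

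\medskip\noindent\emph{Case 2: $E_*=E_2$.}
Remove from $H$ the endpoints of the edges deleted in Claim~\ref{claim:degree}. This loses $O(m^3E_1)$ edges. So it leaves an induced subgraph with at least $E_2/2$ edges and maximum degree $O(m^2)$. Some pair of (possibly equal) parts $V_i,V_j$ spans $\Omega(E_2)$ of these edges, and both parts retain $\Omega(E_2/m^2)$ vertices.

We can now greedily choose $\Omega(E_2/m^4)$ disjoint quadruples $u,u'\in V_i$ and $v,v'\in V_j$, such that the edges of $H$ on the chosen vertices are exactly the pairs $uv$. (Each choice rules out $O(m^2)$ vertices and $O(m^4)$ edges.) Call a quadruple \emph{active} if $A$ contains exactly one of $u,u'$ and exactly one of $v,v'$. This happens independently with probability $1/4$.

Condition on everything except these two choices in the active quadruples. Then $|A|$ is fixed, and $X$ is a sum of independent terms, one for each active quadruple. Each term is a function of two bits whose mixed second difference is $\pm1$, so its characteristic function has absolute value $1-\Omega(\theta^2)$. Hence $\tau\le\exp(-\Omega(\theta^2E_2/m^4))=e^{-\Omega(m^2)}$.

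\medskip\noindent\emph{Case 3: $E_*=E_3/10$.}
There are at least $E_3/2$ disjoint pairs $u,u'$ that lie in a common part and have $d_u\ne d_{u'}$. At least $E_3/4$ of them meet no edge of $H$. Exchanging $u$ for $u'$ in such a pair changes $X$ by a nonzero integer of size $O(m)$. Arguing as in Case 2, we get $\tau\le\exp(-\Omega(\theta^2E_3))$, which suffices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
Let $E$ be the power of two in $[m^3E_*,2m^3E_*)$. We claim that
\begin{equation}\label{eq:smooth}
\Pr(|X-\ell|\le\sqrt E)\ge m^{-7}\rho\sqrt E.
\end{equation}
This is immediate if $D\le m^2$, as then $\sqrt E\le m^7$. Otherwise, we have
\[
\rho\le m^2\int\hat\psi(m^2\theta)\,\E\,\ee(\theta(X-\ell))\,d\theta.
\]
By Claim~\ref{claim:decay}, inserting the factor $\chi(D\theta)$ causes a negligible error. The resulting kernel is $O(m^2/D)$, and by Fact~\ref{fact:kernel} it is negligible outside $[-\sqrt E,\sqrt E]$. This gives \eqref{eq:smooth}.

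With $Y_i=|A\cap V_i|$, the difference $X-P_0(Y)$ consists of $e(G[T])=O(m^2)$, a term $\pm1$ for each edge of $H[A]$, and a term $d_v-\lambda_i$ for each $v\in A\cap V_i$. So it is at most $E$ in absolute value. Give $v\in V_i$ the weight $\deg_H(v)+|d_v-\lambda_i|$. The total weight is $O(mE_*)$. Refine the partition according to whether the weight is zero or lies in $[m^j,m^{j+1})$, for $j=0,1,\dots$. The polynomial $P_0$ keeps its form, and in a new part of size $N_i$ every weight is at most $E/N_i$.

Finally, generate $A\setminus U$ by sampling $Y$, ordering each part at random, and taking the first $Y_i$ vertices of the $i$th part. Fix orderings for which \eqref{eq:smooth} still holds, and let $Z$ be the resulting function $X-P_0$.
\end{proof}

\section{Anticoncentration for most values of $\ell$}\label{sec:proof}

\subsection{A bound with a loss of $k^\eps$}

\begin{prop}\label{prop:keps}
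Fix $\eps>0$ and let $k$ be large. For every $\rho>0$, at most $k^\eps\rho^{-2}$ values of $\ell$ satisfy $I(2k,k,\ell)\ge\rho$.
\end{prop}

\begin{proof}
We may assume that $\rho\ge1/k$. Take such an $\ell$, apply Lemma~\ref{lem:blowup}, and put $\beta=m^{-7}\rho\sqrt E$. Substitute $y_0=\kappa-y_1-\dots-y_r$. As $N_0=\Omega(k)$, the point probabilities of $Y$ are $O(\prod_{i\ge1}N_i^{-1/2})$. Also, except with negligible probability, $|Y_i-N_i/2|\le\sqrt{N_i}\log k$ for all $i$. So there is a set $\mathcal S$ of $\gtrsim\beta\prod_{i\ge1}\sqrt{N_i}$ possible outcomes $y$ in this region with $|P_0(y)+Z(y)-\ell|\le\sqrt E$.

Treat the constants $\mu_i=2\lambda_i-p_{ii}$ as further coordinates. Then $2P_0$ is a quadratic form in $(\kappa,y,\mu)$ with integer coefficients $O(1)$. Say that $y_i$ has \emph{size} $N_i$, and that $\mu_i$ has size $m$.

\medskip\noindent\emph{Step 1: choosing coordinates.}
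Fix a point of $\mathcal S$. Start with the coordinates $z=(y,\mu)$, and $z_0=\kappa$. A coordinate which vanishes at our point is \emph{discarded}, meaning that it is fixed at zero from then on. Give every other coordinate $z_i$ with $i\ge1$ the least power of two $n_i\ge|z_i|$ as its scale, and sort the coordinates by scale. We maintain the following property.
\begin{quote}
$(\dagger)$ If changing $z_i$ alone affects an original coordinate of size $N$, then $n_i=O(N)$.
\end{quote}
Replacing $z_i$ by a form with bounded coefficients in $z_i$, later variables and $z_0$, which involves $z_i$, preserves $(\dagger)$ as long as the scale does not increase.

Let $b'$ be large in terms of the current change of coordinates. Suppose that some nonzero integer form $f$, with coefficients of absolute value at most $b'$, is smaller in absolute value at our point than $k^{-\eta}$ times its scale. Let $z_i$ be the first variable in $f$ other than $z_0$. If $z_0$ occurs in $f$, then necessarily $n_i=\Omega(k)$. So in any case $|f|=O(k^{-\eta}n_i)$. Replace $z_i$ by $f$, update its scale or discard it, and sort again. Each such step discards a coordinate or divides a scale by at least $k^{\eta/2}$. So the process stops after $O(1)$ steps, and all coefficients stay $O(1)$.

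Next we perform Gaussian elimination, keeping the scales. If $1\le i<j$ and the derivatives of $P_0$ in $z_i$ and $z_j$ have the same leading variable, replace $z_i$ by an integer combination of $z_i$ and $z_j$ so as to cancel the leading term of the second derivative. Such triangular changes do not alter the leading variable of any given linear function, so this terminates. We arrive at an identity $c_1P_0=P(z)+c_2\kappa^2$, with integers $c_1>0$ and $c_2$ of size $O(1)$. After omitting the variables on which it does not depend, $P$ satisfies \eqref{eq:echelon}.

Over a box, a form with leading variable $z_i$ varies by $O(w_i-1)$, or by $O(\sqrt k)$ if $i=0$. So if $b'$ was large enough, the box containing our point is good.

\medskip\noindent\emph{Step 2: choosing a box.}
There are $\lesssim1$ possibilities for the coordinates and scales, so we may assume that they are the same for all points of $\mathcal S$. Subdivide the boxes into \emph{thin boxes}, by fixing the omitted coordinates and all $z_i$ with $n_i\le m^2$. By $(\dagger)$, on a thin box $\mu$ is constant and each $y_j$ varies by $O(\sqrt{N_j})$. Integer points $z$ correspond to vectors $y$ with denominators $O(1)$. So the thin boxes meeting $\mathcal S$ contain $\lesssim\prod_{j\ge1}\sqrt{N_j}$ points in total. Hence $\mathcal S$ has density $\gtrsim\beta$ in some thin box $B'$, which lies in a good box $B$.

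Put $x=c_1\ell-c_2\kappa^2$. On $\mathcal S\cap B'$ we have $|P+c_1Z-x|=O(\sqrt E)$. By $(\dagger)$, the values of $Z$ at two points of $\mathcal S$ at distance $s$ on a $j$-line differ by $O(sE/n_j)$.

\medskip\noindent\emph{Step 3: removing $Z$.}
Let $R_0=\max\{E,\,r_i:\gamma_i\le E\}$ and $R=m^2R_0$. We claim that
\begin{equation}\label{eq:base}
\Pr_{z\in B'}\big(|P-x|\lesssim\sqrt{ER}\big)\gtrsim\frac\beta m\sqrt{R_0/E}.
\end{equation}
If $R_0\le m^2E$, this holds because $|P-x|=O(E)$ on $\mathcal S$. Otherwise $R_0=r_j>m^2E$ for some $j$ with $\gamma_j\le E$. Then $n_j>m^2$, so $z_j$ varies in $B'$. Also $E/n_j<\gamma_j/m^2$, so $P+c_1Z$ differs by $\gtrsim s\gamma_j$ between points of $\mathcal S$ at distance $s$ on a $j$-line. Each $j$-line thus contains $\lesssim1+\sqrt E/\gamma_j\lesssim w_j\sqrt{E/R_0}$ points of $\mathcal S$. On a line that meets $\mathcal S$ we have $|P-x|\lesssim\sqrt{ER}$ throughout. This proves \eqref{eq:base}.

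Let $\omega=(|B|/|B'|)\one_{B'}$. By \eqref{eq:base}, we have $\Phi^\omega_B(E,R;x)\gtrsim m^{-9}\rho$. Apply Lemma~\ref{lem:gap} with $g=m^2$. At most one of the coordinates with $n_i\le m^2$ lies outside $\mathcal I$, so $\bar\omega\le m$. We obtain a gap $R^*$ with $\Phi_B(R^*,R^*;x)\gtrsim m^{-10}\rho$.

By Proposition~\ref{prop:boxes}, the integer $x$ lies in a set of size $\lesssim m^{20}\rho^{-2}$ that depends only on $\kappa$, $P$, $E$ and the scales. There are $\lesssim m$ possibilities for these data together with $c_1$ and $c_2$, and then $x$ determines $\ell$. So there are $\lesssim m^{21}\rho^{-2}$ values of $\ell$. Take $\delta\le\eps/30$, and then $\eta$ sufficiently small.
\end{proof}

\subsection{Removing the dependence on $k$}\label{subsec:uniform}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is monotonicity. For the second, we may assume that $\rho=1/N$ for a large integer $N$. Put $k_0=N^{100}$. If $k\le k_0$, then Proposition~\ref{prop:keps} suffices (and bounded $k$ is trivial). So let $k>k_0$, and let $G$ be a $2k$-vertex graph with $\Pr(X_{G,k}=\ell)\ge1/N$. Asymptotics are now as $N\to\infty$. We repeatedly use that, for a set of at most $N^{13}$ vertices, each possible intersection with $A$ has probability within a factor $1+o(1)$ of uniform.

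By Theorem~\ref{thm:LO}(ii), we may assume that $e(G)\le N^3k$. Passing to the complement costs only a factor of two in the count. At most $2N^8$ vertices have degree at least $k/N^5$. Suppose that the other vertices span a matching of size $N^3$. Greedily give each matched vertex its own new partner, of degree less than $k/N^5$ and adjacent to no matched vertex or other partner. With probability $1-o(1/N)$, at least $N^3/8$ matching edges have the property that $A$ contains exactly one vertex from each of the two associated pairs. Conditioning on everything but these choices, Theorem~\ref{thm:LO}(i) gives $\Pr(X_{G,k}=\ell)=o(1/N)$, a contradiction. So $G$ has a vertex cover $U$ with $|U|\le N^9$.

For $T\subseteq U$ and $v\notin U$, let $d_v(T)$ be the number of neighbours of $v$ in $T$. Call $T$ \emph{regular} if $d_v(T)$ is constant outside a set of at most $N^3$ exceptional vertices. If $T$ is not regular, there are $\lfloor N^3/2\rfloor$ disjoint pairs of vertices with different values. The linear case of Theorem~\ref{thm:LO}(i) then gives $\Pr(X_{G,k}=\ell\mid A\cap U=T)=o(1/N)$. So with probability at least $1/(2N)$, the set $A\cap U$ is regular and $X_{G,k}=\ell$.

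Choose at most $|U|$ regular sets whose indicator vectors span those of all regular sets. Add their exceptional vertices to $U$, to obtain a set $U'$ of size at most $N^{13}$. By linearity, for every regular $T$ the number $d_v(T)$ has the same value $a(T)$ for all $v\notin U'$. So when $A\cap U$ is regular,
\[
X_{G,k}=a(A\cap U)\,(k-|A\cap U'|)+e(G[A\cap U'])=ak+b,
\]
where the integers $a$ and $b$ depend only on $A\cap U'$, and $|b|\le N^{27}$. In particular, $\ell$ determines a unique such pair $(a,b)$.

Let $G_0$ be any induced subgraph of $G$ with $2k_0$ vertices that contains $U'$. The same formula holds for $G_0$, with $k_0$ in place of $k$. Hence $\Pr(X_{G_0,k_0}=ak_0+b)\ge1/(3N)$. The map $ak+b\mapsto ak_0+b$ is injective for $|b|\le N^{27}$. So by Proposition~\ref{prop:keps}, applied with $\eps/100$, the number of $\ell$ is at most $2N^{\eps}(3N)^2$.
\end{proof}

\section{Further directions of research}

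\subsection{Hypergraphs}

Jain, Kwan, Mubayi and Tran \cite{JKMT} made their conjecture for every uniformity $r$, and we have proved it only for $r=2$. Define $\ind_r(k,\ell)$ as above, but for $r$-uniform hypergraphs. Random hypergraphs give $\ind_r(k,\ell)=\Omega(k^{-r/2})$, and Theorem~\ref{thm:main} suggests the following strengthening of their conjecture.

\begin{conjecture}
For fixed $r$ and $\eps>0$, the number of $\ell$ with $\ind_r(k,\ell)\ge\rho$ is $O(\rho^{-2-\eps})$.
\end{conjecture}

Our minor arc estimate relies on the derivatives of $P$ being linear, so it does not extend directly to higher degree.

\subsection{The error term and individual values of $\ell$}

The construction after Corollary~\ref{cor:generic} shows that the factor $\rho^{-\eps}$ in Theorem~\ref{thm:main} stands for something larger than any power of $\log(1/\rho)$. We do not know its true order. Our proof also does not identify the exceptional values of $\ell$. It would be interesting to determine $\ind(k,\ell)$ up to a factor of $k^{o(1)}$ for every $\ell$, in terms of the arithmetic of $k$ and $\ell$. As noted in \cite{JKMT}, questions of this kind seem related to Costello's stability conjecture \cite{Cos} for the polynomial Littlewood--Offord problem.

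\end{document}
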